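\documentclass[10pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}

\numberwithin{equation}{section}

\title[Short proofs of $\L^p$-estimates for non-local operators]{Short proofs of $\L^p$-extrapolation and maximal regularity for non-local operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

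\begin{document}

\begin{abstract}
We give short proofs of Tolksdorf's non-local version of Shen's $\L^p$-extrapolation theorem and of his theorems on resolvent estimates and maximal regularity for elliptic integrodifferential operators with complex measurable kernels. The extrapolation theorem is reduced to one application of Vitali's covering lemma. The other two theorems are proved independently of it. They follow from a single weighted $\L^2$-estimate, which comes from a Neumann series and the product rule for differences. No good-$\lambda$ inequality, Caccioppoli inequality, Gehring lemma, or interpolation theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Elliptic operators with measurable coefficients are easy to handle on $\L^2$, but their mapping properties may survive on $\L^p$ only for a limited range of exponents. For second-order operators with complex coefficients this is shown by Frehse's example~\cite{Frehse, HMM}. A standard way to find admissible exponents is the theorem of Shen~\cite[Thm.~3.1]{Shen}, which goes back to an argument of Caffarelli and Peral~\cite{CP}. It turns weak reverse H\"older estimates on balls into $\L^p$-bounds. For a non-local operator, such as the fractional Laplacian or the Stokes operator, these estimates come with tails, because a solution on a ball depends on its values far away. Tolksdorf~\cite{T} extended Shen's theorem to this situation and applied it to the following class of operators.

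Fix $d \geq 1$ and $\alpha , \Lambda \in (0 , 1)$. Let $K : \IR^d \times \IR^d \to \IC$ be measurable with
\begin{align}
\label{Eq: Ellipticity}
 \frac{\Lambda}{|x - y|^{d + 2 \alpha}} \leq \Re K (x , y) \leq |K(x , y)| \leq \frac{\Lambda^{- 1}}{|x - y|^{d + 2 \alpha}} \qquad (\text{a.e. } x , y \in \IR^d).
\end{align}
Let $A$ be the operator on $\L^2 (\IR^d)$ associated with the form
\begin{align*}
 \fa (u , v) := \iint K (x , y) (u (x) - u (y)) \overline{(v(x) - v(y))} \; \d x \; \d y \qquad (u , v \in \W^{\alpha , 2} (\IR^d)).
\end{align*}
Integrals without a specified domain are taken over the whole space. We write $\S_{\theta} := \{ z \in \IC \setminus \{ 0 \} : |\arg z| < \theta \}$ and $\Phi := \pi - \arccos (\Lambda^2)$.

The purpose of this note is to give simpler proofs of the three results of~\cite{T}, stated there as Theorems~1.2, 1.3, and~1.4. The first is the extrapolation theorem. Here $\iota B$ is the ball concentric with $B$ whose radius is $\iota$ times as large, and $\fint$ denotes a mean value.

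\begin{theorem}
\label{Thm: Extrapolation}
Let $X$ and $Y$ be Banach spaces and let $T : \L^2(\IR^d ; X) \to \L^2(\IR^d ; Y)$ be linear with norm at most $\cM$. Let $p > 2$, $\iota > 1$, and $C_0 > 0$. Assume that
\begin{align}
\label{Eq: Reverse Hoelder}
 \bigg( \fint_{B} \| T f \|_Y^p \; \d x \bigg)^{\frac{1}{p}} \leq C_0 \sup_{B' \supset B} \bigg( \fint_{B'} \big( \| T f \|_Y^2 + \| f \|_X^2 \big) \; \d x \bigg)^{\frac{1}{2}},
\end{align}
with the supremum taken over balls, whenever $B$ is a ball and $f \in \L^{\infty}(\IR^d ; X)$ has compact support and vanishes on $\iota B$. If $2 < q < p$, then
\begin{align*}
 \| T f \|_{\L^q (\IR^d ; Y)} \leq C \| f \|_{\L^q (\IR^d ; X)} \qquad (f \in \L^2 (\IR^d ; X) \cap \L^q (\IR^d ; X)),
\end{align*}
where $C$ depends only on $d$, $p$, $q$, $\iota$, $C_0$, and $\cM$.
\end{theorem}

The second result concerns the resolvent of $A$.

\begin{theorem}
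\label{Thm: Resolvent}
The sector $\S_{\Phi}$ lies in the resolvent set of $- A$, and there is $\eps > 0$, depending only on $d$, $\alpha$, and $\Lambda$, with the following property. If $\theta \in (0 , \Phi)$ and $p \in [1 , \infty]$ satisfies
\begin{align}
\label{Eq: Range}
 \Big| \frac{1}{p} - \frac{1}{2} \Big| < \frac{\alpha}{d} + \eps,
\end{align}
then for all $\lambda \in \S_{\theta}$ the operator $(\lambda + A)^{-1}$ extends from $\L^2 (\IR^d) \cap \L^p (\IR^d)$ to a bounded operator on $\L^p (\IR^d)$, and
\begin{align}
\label{Eq: Resolvent estimate}
 \| \lambda (\lambda + A)^{-1} f \|_{\L^p} \leq C \| f \|_{\L^p} \qquad (f \in \L^2 (\IR^d) \cap \L^p (\IR^d)).
\end{align}
The constant $C$ depends only on $d$, $\alpha$, $\Lambda$, $\theta$, and $p$.
\end{theorem}

In contrast to~\cite{T}, the number $\eps$ is independent of $\theta$. The fixed order $\alpha$ is not listed among the dependencies in the statement of~\cite[Thm.~1.3]{T}, but the constants obtained in its proof depend on $\alpha$, see~\cite[Prop.~3.1 and Sec.~4]{T}. So do ours.

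Since $\Phi > \pi / 2$, for $1 < p < \infty$ as in~\eqref{Eq: Range} the realization $- A_p$ of $- A$ on $\L^p (\IR^d)$ generates a bounded analytic semigroup. Recall that $A_p$ has maximal $\L^r$-regularity if for every $f \in \L^r (0 , \infty ; \L^p (\IR^d))$ the mild solution of
\begin{align*}
 u' (t) + A_p u (t) = f (t) \quad (t > 0), \qquad u (0) = 0,
\end{align*}
satisfies $u' , A_p u \in \L^r (0 , \infty ; \L^p (\IR^d))$.

\begin{theorem}
\label{Thm: Maximal regularity}
Let $1 < p , r < \infty$, and let $p$ satisfy~\eqref{Eq: Range} with $\eps$ from Theorem~\ref{Thm: Resolvent}. Then $A_p$ has maximal $\L^r$-regularity.
\end{theorem}

In~\cite{T}, Theorem~\ref{Thm: Extrapolation} is proved by a Calder\'on--Zygmund decomposition and a good-$\lambda$ inequality for the maximal function. See~\cite{Shen, AM} for related arguments. We use instead the exit time idea of Acerbi and Mingione~\cite{AcM} and integrate over levels as in the usual proof of Gehring's lemma. Working with the truncations $(\| T f \|_Y^2 - t)_+$ reduces the proof to one inequality, in which no maximal function occurs.

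Theorems~\ref{Thm: Resolvent} and~\ref{Thm: Maximal regularity} are deduced in~\cite{T} from Theorem~\ref{Thm: Extrapolation}, a Caccioppoli inequality modelled on that of Kuusi, Mingione, and Sire~\cite{KMS}, and the non-local Gehring lemma of~\cite{ABES2}. We replace all three by the estimate
\begin{align*}
 \| w (\lambda + A)^{-1} f \|_{\H^{\alpha + \delta}} \leq C \| w f \|_{\L^2}, \qquad w (x) = (1 + \tau |x|)^{- \frac{d}{2} - \alpha},
\end{align*}
for $|\lambda| = 1$ and small $\delta , \tau > 0$. The weight $w^2$ decays like the kernel, so tails are absorbed into the weighted norm. As $w^2$ is integrable, averaging over its translates gives $\L^p$-bounds. The gain of $\delta$ derivatives gives $\eps = \delta / d$.

Several ingredients of this approach are known. The gain of differentiability was discovered in~\cite{KMS}. Auscher, Bortz, Egert, and Saari~\cite{ABES} observed that $\fa$ is bounded on $\H^{\alpha + \delta} \times \H^{\alpha - \delta}$ and derived the gain from \v{S}ne\u{\i}berg's theorem. Lemma~\ref{Lem: Neumann} is essentially the Hilbert space case of their result, which we prove by a Neumann series in the manner of Meyers~\cite{Meyers}. Conjugation by a weight is Davies' method~\cite{Davies}, and polynomial weights are familiar for the fractional Laplacian~\cite{BV}. The passage from off-diagonal bounds to maximal regularity goes back to Blunck and Kunstmann~\cite{BK, Kunstmann}, and we carry it out by the duality argument of Fefferman and Stein~\cite{FS}. The closest recent work is that of Haardt~\cite{Haardt}, who derives $\L^p$-bounds from non-local decay estimates and names integrodifferential operators as a possible application. He treats the generalized Stokes operator, obtaining the decay by iterating Caccioppoli inequalities and the additional $\eps$ from \v{S}ne\u{\i}berg's theorem and interpolation. Here the decay and the $\eps$ come from one commutator estimate. Apart from textbook facts, the only result we quote is Weis' characterization of maximal regularity, which is used in the same way in~\cite{T}.

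Section~\ref{Sec: Extrapolation} contains the proof of Theorem~\ref{Thm: Extrapolation}. The weighted estimate is established in Section~\ref{Sec: Weighted}, and Theorems~\ref{Thm: Resolvent} and~\ref{Thm: Maximal regularity} are derived from it in Section~\ref{Sec: Proofs}.

\section{A level set proof of the $\L^p$-extrapolation theorem}
\label{Sec: Extrapolation}

\noindent We use Vitali's lemma in the following form: every family of balls with bounded radii has a countable disjoint subfamily $(B_j)_j$ such that the balls $5 B_j$ cover the union of the family.

\begin{proof}[Proof of Theorem~\ref{Thm: Extrapolation}]
Constants $C$ depend only on $d$, $p$, $q$, $\iota$, $C_0$, and $\cM$. By density we may assume that $f$ is bounded with compact support. Put $a := p / 2$ and $b := q / 2$, so that $1 < b < a$. For a number $N \geq 2$ to be chosen later, define the integrable functions
\begin{align*}
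 F := \| T f \|_Y^2, \qquad G := N^{a - 1} \| f \|_X^2, \qquad H := F + G.
\end{align*}

\subsection*{Step 1} We show that
\begin{align}
\label{Eq: Level sets}
 \int (F - N t)_+ \; \d x \leq C N^{1 - a} \int (H - t)_+ \; \d x \qquad (t > 0).
\end{align}
Call a ball $B$ \emph{heavy} if $\fint_B H \, \d x > 2 t$, and \emph{terminal} if it is heavy and no heavy ball contains $5 B$. Heavy balls have bounded radii because $H$ is integrable. Hence every heavy ball lies in a terminal one: the process of replacing $B$ by a heavy ball containing $5 B$ must stop. By Lebesgue's differentiation theorem and Vitali's lemma, there are disjoint terminal balls $B_j$ such that the balls $5 B_j$ cover almost all of $\{ H > 2 t \}$, and hence of $\{ F > N t \}$.

Fix $B := 5 B_j$, and put $f_1 := f \chi_{\iota B}$ and $f_2 := f - f_1$. Since $\iota B$ is not heavy,
\begin{align*}
 \int \| T f_1 \|_Y^2 \; \d x \leq \cM^2 N^{1 - a} \int_{\iota B} G \; \d x \leq C N^{1 - a} t |B|.
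\end{align*}
No ball $B' \supset B$ is heavy, so
\begin{align*}
 \fint_{B'} \big( \| T f_2 \|_Y^2 + \| f_2 \|_X^2 \big) \; \d x \leq 2 \fint_{B'} H \; \d x + \frac{2}{|B|} \int \| T f_1 \|_Y^2 \; \d x \leq C t.
\end{align*}
Thus~\eqref{Eq: Reverse Hoelder} gives $\int_B \| T f_2 \|_Y^p \, \d x \leq C t^a |B|$. Now $F \leq 2 \| T f_1 \|_Y^2 + 2 \| T f_2 \|_Y^2$, and $(y - s)_+ \leq s^{1 - a} y^a$ for $y \geq 0$ and $s > 0$. Therefore
\begin{align*}
 \int_B (F - N t)_+ \; \d x \leq 2 \int_B \| T f_1 \|_Y^2 \; \d x + 2^a (N t)^{1 - a} \int_B \| T f_2 \|_Y^p \; \d x \leq C N^{1 - a} t |B_j|.
\end{align*}
As $B_j$ is heavy, $t |B_j| \leq \int_{B_j} (H - t)_+ \, \d x$. Summation over $j$ proves~\eqref{Eq: Level sets}.

\subsection*{Step 2} We integrate over the levels. Note that $\int_0^{\infty} t^{b - 2} (y - t)_+ \, \d t = y^b / (b (b - 1))$ for $y \geq 0$, and that
\begin{align*}
 I (R) := \int_0^R t^{b - 2} \int (F - t)_+ \; \d x \; \d t
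\end{align*}
is finite for $0 < R < \infty$, because $F$ is integrable and $b > 1$. Insert the bound $(H - t)_+ \leq (F - t / 2)_+ + (G - t / 2)_+$ into~\eqref{Eq: Level sets}, multiply by $t^{b - 2}$, and integrate over $0 < t < R / N$. This yields
\begin{align*}
 I (R) \leq C N^{b - a} \bigg( I (R) + \int G^b \; \d x \bigg).
\end{align*}
Choose $N$ so that $C N^{b - a} \leq 1 / 2$, absorb $I (R)$, and let $R \to \infty$. We obtain $\int F^b \, \d x \leq b (b - 1) \int G^b \, \d x$, which is the assertion.
\end{proof}

\section{Verification of the weighted resolvent estimate}
\label{Sec: Weighted}

\noindent From now on $\theta \in (0 , \Phi)$ is fixed. Constants $C$ depend only on $d$, $\alpha$, $\Lambda$, $\theta$, and the exponents involved. For functions $u$ on $\IR^d$ and $F$ on $\IR^d \times \IR^d$ write
\begin{align*}
 D u (x , y) := u (x) - u (y), \qquad [F]_s^2 := \iint \frac{|F (x , y)|^2}{|x - y|^{d + 2 s}} \; \d x \; \d y.
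\end{align*}
The Cauchy--Schwarz inequality gives
\begin{align}
\label{Eq: Cauchy-Schwarz}
 \iint \frac{|F_1 F_2|}{|x - y|^{d + 2 \alpha}} \; \d x \; \d y \leq [F_1]_{\alpha + t} [F_2]_{\alpha - t}.
\end{align}
For $0 < s < 1$, Plancherel's theorem shows that $[D u]_s^2 = c_s \int |\xi|^{2 s} |\widehat{u}|^2 \, \d \xi$, where $c_s := \int |\e^{\mathrm{i} h_1} - 1|^2 |h|^{- d - 2 s} \, \d h$ is positive and continuous in $s$. We equip the Sobolev spaces $\H^s = \W^{s , 2} (\IR^d)$ with the equivalent norms
\begin{align*}
 \| u \|_{\H^s}^2 := \int m^s |\widehat{u}|^2 \; \d \xi, \qquad m (\xi) := (1 + c_{\alpha} |\xi|^{2 \alpha})^{1 / \alpha}.
\end{align*}
These norms increase with $s$ and dominate the $\L^2$-norm. Moreover, we have $\| u \|_{\H^{\alpha}}^2 = \| u \|_{\L^2}^2 + [D u]_{\alpha}^2$ and
\begin{align}
\label{Eq: Gamma}
 [D u]_s \leq \gamma_s \| u \|_{\H^s}, \qquad \text{where } \gamma_s := (c_s c_{\alpha}^{- s / \alpha})^{1 / 2} \to \gamma_{\alpha} = 1 \text{ as } s \to \alpha.
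\end{align}
For $u \in \H^{\alpha}$ and $0 \leq t < \min \{ \alpha , 1 - \alpha \}$, the choice $\widehat{\varphi} = m^t \widehat{u} \chi_{B (0 , R)}$ with $R \to \infty$ shows that
\begin{align}
\label{Eq: Duality}
 \| u \|_{\H^{\alpha + t}} = \sup \big\{ |\langle u , \varphi \rangle_{\H^{\alpha}}| : \varphi \in \H^{\alpha} , \ \| \varphi \|_{\H^{\alpha - t}} \leq 1 \big\},
\end{align}
where both sides may be infinite.

Finally, put $\fa_{\lambda} (u , v) := \lambda \langle u , v \rangle_{\L^2} + \fa (u , v)$. By~\eqref{Eq: Ellipticity}, the number $\fa (u , u)$ lies in the closure of $\S_{\pi - \Phi}$ and has real part at least $\Lambda [D u]_{\alpha}^2$. Since $\theta + (\pi - \Phi) < \pi$, it follows that
\begin{align}
\label{Eq: Coercivity}
 |\lambda| \| u \|_{\L^2}^2 + [D u]_{\alpha}^2 \leq C |\fa_{\lambda} (u , u)| \qquad (u \in \H^{\alpha} , \ \lambda \in \S_{\theta}).
\end{align}
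By the Lax--Milgram lemma, $\S_{\Phi}$ lies in the resolvent set of $- A$. The goal of this section is the following estimate.

\begin{proposition}
\label{Prop: Weighted}
There are $\delta = \delta (d , \alpha , \Lambda) > 0$ and $\tau = \tau (d , \alpha , \Lambda , \theta) \in (0 , 1]$ such that $w (x) := (1 + \tau |x|)^{- d / 2 - \alpha}$ satisfies
\begin{align*}
 \| w (\lambda + A)^{-1} f \|_{\H^{\alpha + \delta}} \leq C \| w f \|_{\L^2} \qquad (f \in \L^2 (\IR^d) , \ \lambda \in \S_{\theta} , \ |\lambda| = 1).
\end{align*}
\end{proposition}

Put $\kappa := (1 - \Lambda^4)^{1 / 2} < 1$. Using~\eqref{Eq: Gamma}, fix $0 < \delta < \min \{ \alpha , 1 - \alpha \}$ such that
\begin{align*}
 \kappa \gamma_{\alpha + \delta} \gamma_{\alpha - \delta} < 1.
\end{align*}
We first treat the case without a weight.

\begin{lemma}
\label{Lem: Neumann}
Let $\lambda \in \S_{\theta}$ with $|\lambda| = 1$, let $v \in \H^{\alpha}$, and let $N \geq 0$. If $|\fa_{\lambda} (v , \varphi)| \leq N \| \varphi \|_{\H^{\alpha - \delta}}$ for all $\varphi \in \H^{\alpha}$, then $\| v \|_{\H^{\alpha + \delta}} \leq C N$.
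\end{lemma}

\begin{proof}
By~\eqref{Eq: Ellipticity}, the function $k (x , y) := 1 - \Lambda^3 K (x , y) |x - y|^{d + 2 \alpha}$ satisfies $|k|^2 \leq 1 - 2 \Lambda^4 + \Lambda^4 = \kappa^2$. Define an operator $Q$ on $\H^{\alpha}$ by
\begin{align*}
 \langle Q u , \varphi \rangle_{\H^{\alpha}} := \iint \frac{k \, D u \, \overline{D \varphi}}{|x - y|^{d + 2 \alpha}} \; \d x \; \d y.
\end{align*}
By~\eqref{Eq: Cauchy-Schwarz}, \eqref{Eq: Gamma}, and~\eqref{Eq: Duality}, it has norm at most $\kappa \gamma_{\alpha + t} \gamma_{\alpha - t} < 1$ on $\H^{\alpha + t}$ for $t = 0$ and for $t = \delta$. The function $h := v - Q v$ satisfies
\begin{align*}
 \langle h , \varphi \rangle_{\H^{\alpha}} = \Lambda^3 \fa_{\lambda} (v , \varphi) + (1 - \Lambda^3 \lambda) \langle v , \varphi \rangle_{\L^2}.
\end{align*}
The hypothesis with $\varphi = v$ and~\eqref{Eq: Coercivity} give $\| v \|_{\H^{\alpha}} \leq C N$. Hence $\| h \|_{\H^{\alpha + \delta}} \leq C N$ by~\eqref{Eq: Duality}. The series $\sum_{n \geq 0} Q^n h$ converges to $v$ in $\H^{\alpha}$, and it converges in $\H^{\alpha + \delta}$ with norm at most $C N$.
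\end{proof}

The next lemma is the counterpart of the bound $|\nabla w| \leq C \tau w$ for differences.

\begin{lemma}
\label{Lem: Weight}
Let $\tau > 0$, $w (x) = (1 + \tau |x|)^{- d / 2 - \alpha}$, and $\alpha \leq s < 1$. Then, with $C$ independent of $\tau$,
\begin{align*}
 \int \frac{|w (x) - w (y)|^2}{|x - y|^{d + 2 s}} \; \d y \leq C \tau^{2 s} w (x)^2 \qquad (x \in \IR^d).
\end{align*}
\end{lemma}

\begin{proof}
By scaling we may take $\tau = 1$. Put $R := 1 + |x|$. On $B (x , R / 2)$ the function $w$ has Lipschitz constant at most $C w (x) / R$, so this ball contributes at most $C R^{- 2 s} w (x)^2$. Outside the ball, use $|w (x) - w (y)|^2 \leq w (x)^2 + w (y)^2$ to bound the integral by $C R^{- 2 s} w (x)^2 + C R^{- d - 2 s} \| w \|_{\L^2}^2$. This suffices, since $R \geq 1$, $w \in \L^2 (\IR^d)$, and $R^{- d - 2 s} \leq R^{- d - 2 \alpha} = w (x)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Weighted}]
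Let $0 < \tau \leq 1$. For $g \in \L^2 (\IR^d)$ define
\begin{align*}
 E g (x , y) := g (x) \frac{w (x) - w (y)}{w (x)}, \qquad \widetilde{E} g (x , y) := E g (y , x).
\end{align*}
Lemma~\ref{Lem: Weight} gives
\begin{align}
\label{Eq: Error}
 [E g]_s = [\widetilde{E} g]_s \leq C \tau^{\alpha} \| g \|_{\L^2} \qquad (s \in \{ \alpha , \alpha + \delta \}).
\end{align}
The product rule for differences reads
\begin{align*}
 D (w \varphi) = w (y) D \varphi + w (x) E \varphi.
\end{align*}
As $0 < w \leq 1$, it shows that multiplication by $w$ preserves $\H^{\alpha}$. Let $u := (\lambda + A)^{-1} f$ and $v := w u \in \H^{\alpha}$. Applied to $u$, the product rule gives $w (y) D u = D v - E v$. Exchanging $x$ and $y$ gives $w (x) D u = D v + \widetilde{E} v$. Consequently,
\begin{align*}
 D u \, \overline{D (w \varphi)} = (D v - E v) \overline{D \varphi} + (D v + \widetilde{E} v) \overline{E \varphi}.
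\end{align*}
For $\varphi \in \H^{\alpha}$, the equation $\fa_{\lambda} (u , w \varphi) = \langle f , w \varphi \rangle_{\L^2}$ therefore becomes
\begin{align*}
 \fa_{\lambda} (v , \varphi) = \langle w f , \varphi \rangle_{\L^2} + \iint K \Big( E v \, \overline{D \varphi} - (D v + \widetilde{E} v) \overline{E \varphi} \Big) \; \d x \; \d y.
\end{align*}
By~\eqref{Eq: Cauchy-Schwarz}, \eqref{Eq: Gamma}, and~\eqref{Eq: Error}, the double integral has modulus at most
\begin{align*}
 \Lambda^{-1} \Big( [E v]_{\alpha + \delta} [D \varphi]_{\alpha - \delta} + \big( [D v]_{\alpha} + [\widetilde{E} v]_{\alpha} \big) [E \varphi]_{\alpha} \Big) \leq C \tau^{\alpha} \| v \|_{\H^{\alpha}} \| \varphi \|_{\H^{\alpha - \delta}}.
\end{align*}
Lemma~\ref{Lem: Neumann} now yields
\begin{align*}
 \| v \|_{\H^{\alpha + \delta}} \leq C \| w f \|_{\L^2} + C \tau^{\alpha} \| v \|_{\H^{\alpha}} < \infty,
\end{align*}
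with $C$ independent of $\tau$. Choose $\tau$ so that $C \tau^{\alpha} \leq 1 / 2$ and absorb the last term.
\end{proof}

It remains to remove the normalization $|\lambda| = 1$. Set
\begin{align*}
 \eps := \frac{\delta}{d}, \qquad T_{\lambda} := \lambda (\lambda + A)^{-1}, \qquad P_{\rho} (x) := \rho^{- d} \Big( 1 + \frac{|x|}{\rho} \Big)^{- d - 2 \alpha}.
\end{align*}

\begin{lemma}
\label{Lem: Local}
Let $2 \leq q \leq \infty$ satisfy $1 / 2 - 1 / q < \alpha / d + \eps$. Let $\lambda \in \S_{\theta}$ and $\rho := |\lambda|^{- 1 / (2 \alpha)}$. Then, with the usual modification if $q = \infty$,
\begin{align}
\label{Eq: Local}
 \bigg( \fint_{B (z , \rho)} |T_{\lambda} f|^q \; \d x \bigg)^{\frac{2}{q}} \leq C (P_{\rho} * |f|^2) (z) \qquad (f \in \L^2 (\IR^d) , \ z \in \IR^d).
\end{align}
\end{lemma}

\begin{proof}
If $z = 0$ and $|\lambda| = 1$, combine Proposition~\ref{Prop: Weighted} with Sobolev's embedding $\H^{\alpha + \delta} \subset \L^q (\IR^d)$, noting that $w \geq 2^{- d / 2 - \alpha}$ on $B (0 , 1)$ and $w^2 \leq C P_1$. In general, the kernel $\rho^{d + 2 \alpha} K (z + \rho x , z + \rho y)$ again satisfies~\eqref{Eq: Ellipticity}. If $\widetilde{A}$ is its operator and $\mu := \lambda / |\lambda|$, a change of variables in the form shows that
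\begin{align*}
 (T_{\lambda} f) (z + \rho \, \cdot) = \mu (\mu + \widetilde{A})^{-1} [f (z + \rho \, \cdot)].
\end{align*}
Apply the first case to $\widetilde{A}$ and $\mu$.
\end{proof}

\section{Proofs of Theorems~\ref{Thm: Resolvent} and~\ref{Thm: Maximal regularity}}
\label{Sec: Proofs}

\noindent Let $2 \leq p < \infty$ satisfy~\eqref{Eq: Range}. Lemma~\ref{Lem: Local} with $q = p$ and Young's inequality give
\begin{align*}
 \| T_{\lambda} f \|_{\L^p}^p = \int \fint_{B (z , \rho)} |T_{\lambda} f|^p \; \d x \; \d z \leq C \big\| P_{\rho} * |f|^2 \big\|_{\L^{p / 2}}^{p / 2} \leq C \| f \|_{\L^p}^p,
\end{align*}
since $\| P_{\rho} \|_{\L^1} = \| P_1 \|_{\L^1} < \infty$. If $p = \infty$ is admissible, the bound is immediate from~\eqref{Eq: Local}. The adjoint $A^*$ is the operator with kernel $\overline{K}$, which also satisfies~\eqref{Eq: Ellipticity}, and $T_{\lambda}^* = \overline{\lambda} (\overline{\lambda} + A^*)^{-1}$. So~\eqref{Eq: Resolvent estimate} follows for $p < 2$ by duality. The bounded extension to $\L^p (\IR^d)$ exists by density if $p < \infty$. For $p = \infty$ it is the adjoint of the extension of $T_{\lambda}^*$ to $\L^1 (\IR^d)$. This proves Theorem~\ref{Thm: Resolvent}.

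Now let $1 < p < \infty$ satisfy~\eqref{Eq: Range} and fix $\theta \in (\pi / 2 , \Phi)$. For a test function $f$ we have $T_{\lambda} f \to f$ in $\L^2$ as $\lambda \to + \infty$. Since~\eqref{Eq: Range} is an open condition, H\"older's inequality and~\eqref{Eq: Resolvent estimate} give convergence in $\L^p$ as well, and by density this holds for all $f \in \L^p (\IR^d)$. The extensions of $(\lambda + A)^{-1}$ satisfy the resolvent identity, so they are the resolvents $(\lambda + A_p)^{-1}$ of a densely defined operator $A_p$. By~\eqref{Eq: Resolvent estimate}, $- A_p$ generates a bounded analytic semigroup.

By the theorem of Weis~\cite[Thm.~4.2]{Weis}, such an operator has maximal $\L^r$-regularity for all $1 < r < \infty$ if $\{ \lambda (\lambda + A_p)^{-1} : \lambda \in \S_{\theta} \}$ is $\cR$-bounded. On $\L^p (\IR^d)$ this means, see~\cite[Rem.~2.9]{KW}, that
\begin{align}
\label{Eq: Square function}
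 \Big\| \Big( \sum_n |T_{\lambda_n} f_n|^2 \Big)^{1 / 2} \Big\|_{\L^p} \leq C \Big\| \Big( \sum_n |f_n|^2 \Big)^{1 / 2} \Big\|_{\L^p}
\end{align}
uniformly over all finite families $\lambda_n \in \S_{\theta}$ and $f_n \in \L^2 (\IR^d) \cap \L^p (\IR^d)$. For $p = 2$ this follows from~\eqref{Eq: Resolvent estimate}. By duality in $\L^p (\IR^d ; \ell^2)$ it remains to treat $p > 2$.

Choose a finite $q > p$ that still satisfies~\eqref{Eq: Range}. Let $\sigma$ and $\nu$ be the H\"older conjugates of $q / 2$ and $p / 2$, so that $1 < \sigma < \nu < \infty$. Given $0 \leq g \in \L^{\nu} (\IR^d)$, put $G := (\M (g^{\sigma}))^{1 / \sigma}$, where $\M$ is the Hardy--Littlewood maximal operator. As $P_1$ is radial, decreasing, and integrable, we have $P_{\rho} * G \leq C \M G$ for all $\rho > 0$, see~\cite[Ch.~III, Thm.~2]{Stein}. H\"older's inequality on $B (z , \rho)$ and Lemma~\ref{Lem: Local} thus yield
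\begin{align*}
 \int |T_{\lambda} f|^2 g \; \d x = \int \fint_{B (z , \rho)} |T_{\lambda} f|^2 g \; \d x \; \d z \leq C \int (P_{\rho} * |f|^2) \, G \; \d z \leq C \int |f|^2 \, \M G \; \d x.
\end{align*}
The function $\M G$ does not depend on $\lambda$, and $\| \M G \|_{\L^{\nu}} \leq C \| G \|_{\L^{\nu}} \leq C \| g \|_{\L^{\nu}}$ by the maximal theorem on $\L^{\nu}$ and on $\L^{\nu / \sigma}$. Summing over $n$, we find
\begin{align*}
 \int \sum_n |T_{\lambda_n} f_n|^2 g \; \d x \leq C \Big\| \sum_n |f_n|^2 \Big\|_{\L^{p / 2}} \| g \|_{\L^{\nu}}.
\end{align*}
The supremum over $\| g \|_{\L^{\nu}} \leq 1$ gives~\eqref{Eq: Square function}, and Theorem~\ref{Thm: Maximal regularity} follows. \qed

\end{document}
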